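# Two-Component Evolutionary Systems with One Symmetry: A Global Classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study non-triangular homogeneous polynomial two-component evolutionary systems of any order $n\ge3$ whose linear part has distinct nonzero eigenvalues. We prove that a system with one nondegenerate higher symmetry either is integrable and has a symmetry of order at most five, or is the image of a linear–triangular system under an explicit Cole–Hopf substitution. For odd $n$ the low order is $3$ or $5$. This proves a conjecture of Mikhailov, Novikov and Wang for this class, and reduces their $24$ spectral classes to six classes and one explicit family. For even $n$ the low order is $2$ or $4$.

## 1 Introduction

A classification of integrable equations is global when it covers all orders at once. The model result is due to Sanders and Wang [11]: a scalar polynomial evolutionary equation of positive weight with one generalised symmetry belongs to a hierarchy starting at order $2$, $3$ or $5$.

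No such bound holds for systems. The linear–triangular, or Bakirov, systems

$$P_t=\lambda_1P_n+B[Q],\qquad Q_t=\lambda_2Q_n, \tag{1.1}$$

with $B$ quadratic, include hierarchies starting at arbitrarily high order [4, 8]. Some of them have a generalised symmetry without being integrable [1, 3]. We ask whether they are the only source of these phenomena among the non-triangular systems

$$u_t=\lambda_1u_n+F^1,\qquad v_t=\lambda_2v_n+F^2 . \tag{1.2}$$

Second-order systems were studied in [12]. Van der Kamp [8] determined the quadratic parts that admit infinitely many approximate symmetries. For odd $n$, Mikhailov, Novikov and Wang [9] showed that integrable hierarchies fall into $24$ spectral classes, and listed those starting at orders $3$ and $5$. They left open the classes starting at orders $7$, $11$, $13$, $31$, and nine series of classes of unbounded order. They conjectured that an integrable system of odd order has a symmetry of order $3$ or $5$ or is C-integrable, that is, linearisable.

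For even orders, Shi [13] treated $n=4$, $\lambda_2=-\lambda_1$. He proved that one symmetry of Boussinesq type implies infinitely many, and classified the systems with non-triangular quadratic part and weights at least $2$.

Our result, stated precisely in Theorem 2.2, is the following.

*A non-triangular homogeneous system (1.2) with one nondegenerate symmetry either belongs to an infinite hierarchy with a member of order $2$, $3$, $4$ or $5$, or is obtained from (1.1) by the substitution $u=(P_1+\delta Q^2)/P$, $v=Q/\sqrt P$.*

It covers both parities and assumes neither a hierarchy nor conservation laws. The proof does not use the table of spectral classes or computer algebra.

We work with the multi-wave perturbation series of the system, as in [10]. A symmetry removes almost all poles of its coefficients, in the spirit of Zakharov and Schulman [14]. The remaining poles must be compatible where they intersect. The main compatibility condition is an analogue of the flipping rule of affine Toda field theory [5, 7], from which we take the name.

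Section 2 contains the definitions and the main theorems. Section 3 describes the poles of the series, and Section 4 derives integrability conditions from them. Section 5 treats the linearisable systems, and Section 6 completes the classification. Examples and limitations are discussed in Section 7.

## 2 Symmetries of evolutionary systems

We write $u^1=u$, $u^2=v$, $D=\partial_x$ and $u^a_j=D^ju^a$. Throughout, (1.2) satisfies the following assumptions, which are those of [9] without the restriction on parity.

- $n\ge3$, $\lambda_1\lambda_2\neq0$ and $\lambda_1\ne\lambda_2$.
- $F^a$ is a complex polynomial in $u_j,v_j$ with $j<n$, without constant or linear terms.
- $F^a$ is homogeneous of weight $n+w_a$, where $u^a_j$ has weight $w_a+j$ and $w_1,w_2>0$.

The system is *triangular* if $F^1$ does not involve $v$ or $F^2$ does not involve $u$. A *symmetry of order* $m\ge2$ is a commuting flow

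$$u^a_{t_m}=\mu_au^a_m+H^a,\qquad(\mu_1,\mu_2)\neq0, \tag{2.1}$$

where $H^a$ is a purely nonlinear differential polynomial of weight $m+w_a$. It is *nondegenerate* if $\mu_1\mu_2\ne0$, as is assumed in [9]. The system is *integrable* if it has symmetries of unbounded order.

The $H^a$ automatically contain only derivatives of order less than $m$. Indeed, the leading matrix of the Fréchet derivative of (2.1) commutes with $\operatorname{diag}(\lambda_1,\lambda_2)$. It is therefore diagonal, and by weights it equals $\operatorname{diag}(\mu_1,\mu_2)$ and occurs at order $m$.

**Definition 2.1.** Let $B[Q]=B(Q,Q_1,\dots)$ be quadratic, with $d\le n-1$ derivatives in each monomial. Let $b$ be its coefficient of $QQ_{n-1}$, and put $\delta=b/(2\lambda_1-2\lambda_2)$. The *Cole–Hopf system* associated with (1.1) is its image under

$$u=\frac{P_1+\delta Q^2}{P},\qquad v=\frac{Q}{\sqrt P}. \tag{2.2}$$

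With $U=u-\delta v^2$, $\nabla=D+\frac12U$ and $Y=\lambda_1(D+U)^n(1)+B(v,\nabla v,\nabla^2v,\dots)$, it reads

$$v_t=\lambda_2\nabla^nv-\tfrac12vY,\qquad u_t=DY+2\delta vv_t. \tag{2.3}$$

This system has the form (1.2), with $w_1=1$ and $w_2=(n-d)/2$. The value of $\delta$ is the one that cancels the term $vv_n$ in $u_t$. For $n=3,5$ such systems appear in [9].

**Theorem 2.2.** *Let (1.2) be non-triangular and have a nondegenerate symmetry of order $m\ge3$, $m\neq n$. Then, up to the interchange $u\leftrightarrow v$ and a rescaling of $u$, at least one of the following holds.*

*(A) The system is integrable. It has nondegenerate symmetries of all the orders $l\ge2$ in one row of Table 1. The symmetry of the lowest listed order can be taken with distinct eigenvalues.*

*(B) The system is a Cole–Hopf system.*

| $n$ | ratio of eigenvalues at order $l$ | orders $l$ | lowest |
|---|---|---|---|
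| odd | arbitrary | coprime to $6$ | $5$ |
| odd | $(1+q)^l/(1+q^l)$, $q$ of order $1,4,6$ or $12$ | coprime to $6$ | $5$ |
| odd | $(1+q)^l/(1+q^l)$, $q$ of order $5$ | coprime to $10$ | $3$ |
| even | arbitrary | all | $2$ |
| even | $(-1)^{l+1}$ | $l\equiv1 \bmod 3$ | $4$ |

*Table 1. Symmetries guaranteed in case (A). Here $q$ is a root of unity.*

**Theorem 2.3.** *A Cole–Hopf system has a symmetry with a given linear part if and only if the corresponding system (1.1) has one.*

Thus the integrable systems in case (B) are given by the known classification of integrable Bakirov systems [8, Proposition 13].

## 3 Symbolic representation

### 3.1 Multi-wave amplitudes

A *wave* $i=(a_i,k_i)$ consists of a type $a_i\in\{1,2\}$ and a variable $k_i$. To each wave attach a symbol $E_i$. These symbols commute and satisfy

$$E_i^2=0,\qquad DE_i=k_iE_i,\qquad\partial_tE_i=\lambda_{a_i}k_i^nE_i .$$

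For a set $I$ of waves put $E_I=\prod E_i$ and $k_I=\sum k_i$. Let $F^a_I$ be the coefficient of $E_I$ in $F^a$ evaluated at $u^b=\sum_{a_i=b}E_i$. Up to a factorial, this is the Gelfand–Dickey symbol. We also write it as $F^a_{b_1\dots b_r}(k_1,\dots,k_r)$.

The series

$$u^a=\sum_IN^a_IE_I,\qquad N^a_{\{i\}}=\delta_{aa_i}, \tag{3.1}$$

solves (1.2) if and only if, for $|I|\ge2$,

$$G^a_IN^a_I=\sum F^a_{b_1\dots b_r}(k_{I_1},\dots,k_{I_r})\,N^{b_1}_{I_1}\cdots N^{b_r}_{I_r},\qquad G^a_I=\sum_{i\in I}\lambda_{a_i}k_i^n-\lambda_ak_I^n. \tag{3.2}$$

The sum runs over partitions of $I$ into $r\ge2$ blocks and over all types $b_j$. Since $G^a_I\ne0$, this defines the *amplitudes* $N^a_I$. They are rational and homogeneous of degree $w_a-\sum_{i\in I}w_{a_i}$.

Given a symmetry (2.1), put $\partial_{t_m}E_i=\mu_{a_i}k_i^mE_i$. The difference of the two sides of (2.1), evaluated on (3.1), solves the linearisation of (1.2) and has no terms linear in the $E_i$. Its lowest coefficients are annihilated by the $G^a_I$, so it vanishes. Hence **the same amplitudes satisfy (3.2) for every symmetry**.

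From now on, fix a symmetry as in Theorem 2.2, and let $\bar G^a_I$ be its polynomials. For any other linear part $(\nu_1u_l,\nu_2v_l)$ we write $G^a_I[l]$.

### 3.2 Poles of the amplitudes

Call two types $b,c$ *conjugate* if $\lambda_b+(-1)^n\lambda_c=\mu_b+(-1)^m\mu_c=0$. There are three cases.

- **(O)** Both $n$ and $m$ are odd. Each type is conjugate only to itself.
- **(E)** $n$ is even, $\lambda_2=-\lambda_1$ and $\mu_2=(-1)^{m+1}\mu_1$. The types $1$ and $2$ are conjugate.
- **(N)** There are no conjugate types.

For $|I|=3$, the line $k_i+k_j=0$ is *trivial* for $N^a_I$ if $a_i,a_j$ are conjugate and the third wave has type $a$. The following lemma is proved in the Appendix.

**Lemma 3.1.** *For $|I|\ge4$ the polynomials $G^a_I$ and $\bar G^a_I$ are coprime. For $|I|=3$ their greatest common divisor is the product of the linear forms defining the trivial lines.*

The poles of a quadratic amplitude $N^a_{bc}(x,y)$ are common zeros of $G^a_{bc}$ and $\bar G^a_{bc}$. They are of three kinds.

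1. A pole at $y=0$ requires $a=b$ and is simple, and similarly for $x=0$. We put $\sigma_{ac}(x)=\operatorname{Res}_{y=0}N^a_{ac}(x,y)$.
2. A pole at $x+y=0$ requires $b,c$ conjugate and is simple. For the pair of types under consideration, we denote its residue by $\tau^a(x)$.
3. Any other pole is a *resonance*, written $(b,x),(c,y)\to(a,x+y)$. Since $\lambda_1\neq\lambda_2$, the output type $a$ is determined by the two incoming waves.

**Lemma 3.2.** *Let $|I|\ge3$.*

*(a) Each polar hyperplane of $N^a_I$ is of the form $k_i=0$, or $k_i+k_j=0$ with $a_i,a_j$ conjugate, or is a resonance of two waves.*

*(b) Let $I/e$ be obtained by replacing the waves $i,j$ by $(e,k_i+k_j)$. Then $N^a_I-\sum_eN^e_{ij}N^a_{I/e}$ is regular along each resonance of $i,j$. If $|I|=3$, it is also regular along $k_i+k_j=0$, provided the third wave does not have type $a$.*

*(c) The pole along $k_j=0$ is at most simple. Its residue is $N^a_J\sum_{i\in J}\sigma_{a_ia_j}(k_i)$, where $J=I\setminus\{j\}$.*

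*(d) Poles along trivial lines are at most simple. For each $a$ and each conjugate pair of types,*

$$\sigma_{a1}(x)\tau^1(y)+\sigma_{a2}(x)\tau^2(y)=0. \tag{3.3}$$

*(e) Suppose that neither $N^1_{22}(y,z)$ nor $N^2_{22}(y,z)$ has a pole at $y+z=0$. Let $\rho_a(x,y)$ be the residue of $N^a_{a22}(x,y,z)$ there. If $I=J\cup\{(2,y),(2,z)\}$, the pole of $N^a_I$ along $y+z=0$ is at most simple, with residue $N^a_J\sum_{i\in J}\rho_{a_i}(k_i,y)$.*

*Proof.* (a) By induction, the right-hand side of (3.2) has only such poles, both for the system and for the symmetry. Any other pole would divide $G^a_I$ and $\bar G^a_I$, contrary to Lemma 3.1.

(b) Terms of (3.2) with $i,j$ in different blocks are regular along the hyperplane. By induction, the remaining terms equal $\sum_eN^e_{ij}G^a_{I/e}N^a_{I/e}$ up to regular terms. Now $G^a_I=G^a_{I/e}+G^e_{ij}$, the product $G^e_{ij}N^e_{ij}$ is a polynomial, and $N^a_{I/e}$ is regular along the hyperplane. So $G^a_I$ times the stated difference is regular. Finally, $G^a_I$ does not vanish identically on the hyperplane.

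(c) A term of (3.2) is singular only if $j$ is adjoined to a block of a partition of $J$. By induction, the residue of the right-hand side is $G^a_JN^a_J\sum_{i\in J}\sigma_{a_ia_j}(k_i)$. On the hyperplane, $G^a_I=G^a_J$.

(d) Take the waves $(a,x),(b,y),(c,z)$ with $b,c$ conjugate, and let $S$ be the left-hand side of (3.3). We have $F^a_{ae}(x,0)=-n\lambda_ax^{n-1}\sigma_{ae}(x)$. So the right-hand side of (3.2) has an at most simple pole on $y+z=0$, with residue $-n\lambda_ax^{n-1}S$. The polynomial $G^a_I$ has a simple zero there, and the coefficient of $(y+z)^{-2}$ in $N^a_I$ is

$$S\,\frac{\lambda_ax^{n-1}}{\lambda_ax^{n-1}-\lambda_cz^{n-1}}.$$

The symmetry gives the same expression with $\mu,m$ in place of $\lambda,n$. Since $m\neq n$, we get $S=0$.

(e) In case (O), the statement for $|J|=1$ follows from (b) and (d), and the induction in (c) applies to the pair of waves. In the other cases there is no pole, by (a). ∎

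### 3.3 Existence of symmetries

The next statement is a form of the implicit function theorem of [11]. Versions for odd $n$ and for $n=4$ are in [9] and [13].

**Proposition 3.3.** *Let $l\ge2$, and let $(\nu_1,\nu_2)\ne0$ satisfy $\nu_b+(-1)^l\nu_c=0$ for conjugate $b,c$. Suppose that at every resonance $G^a_{bc}[l]$ vanishes to at least the order of the pole. Then (1.2) has a symmetry with linear part $(\nu_1u_l,\nu_2v_l)$.*

*Proof.* Define rational symbols $K^a_I$ recursively by requiring (3.2) with $G[l],K$ in place of $G,F$. The hypotheses make them polynomials for $|I|=2$.

Suppose they are polynomials for sets smaller than $I$, and let $h$ be the flow they define. The defect $u_{t_l}-h(u)$ of the series (3.1) starts with the coefficients $K^a_I$. Applying the linearisation of (1.2) to the defect gives, up to sign, the commutator of (1.2) with $h$ evaluated on (3.1). This commutator is a differential polynomial with no terms of degree below $|I|$, so $G^a_IK^a_I$ is a polynomial. The same holds for $\bar G^a_IK^a_I$.

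By Lemma 3.1, $K^a_I$ is a polynomial, except possibly for simple poles on trivial lines. On such a line $G^a_I[l]N^a_I$ is regular by Lemma 3.2(d). The other terms have a residue proportional to (3.3), which is zero.

So all $K^a_I$ are polynomials. Since the weights are positive, they vanish for large $|I|$. The resulting flow is satisfied by (3.1) for every set of waves, and therefore commutes with (1.2). ∎

## 4 Integrability conditions

In this section we exclude case (E), so that conjugate types are equal. We name the quadratic amplitudes

$$\alpha=N^1_{11},\quad\beta=N^1_{12},\quad\gamma=N^1_{22},\qquad\alpha'=N^2_{22},\quad\beta'=N^2_{21},\quad\gamma'=N^2_{11}.$$

The interchange $u\leftrightarrow v$ exchanges primed and unprimed amplitudes, so each statement has a *mirror* version. We locate resonances of the symmetric functions $\alpha,\alpha',\gamma,\gamma'$ by $q=y/x$, and those of $\beta,\beta'$ by $r=(x+y)/x$. We put $\omega=e^{2\pi i/3}$.

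### 4.1 Compatibility of poles

A *configuration* $(a_1,k_1),(a_2,k_2),(a_3,k_3)\to a$ consists of three waves and an output type, where the $k_i$ are nonzero numbers with nonzero sum. We regard it as a point of $\mathbb P^2$.

A pair $\{i,j\}$ is a *channel* if $i,j$ are in resonance, and their output is in resonance with the third wave with output type $a$. The orders of these two poles are the *inner* and *outer* orders of the channel.

**Lemma 4.1 (flipping rule).** *The outer order of a channel is at most the sum of the inner orders of the other channels plus the number of trivial lines through the point. In particular, a channel is always accompanied by another channel or by a trivial line.*

*If there are exactly two channels and no trivial line, and both orders of one channel are $1$, then both orders of the other are $1$.*

*Proof.* Consider a polar line of $N^a_I$ through the point that is neither trivial nor the line of a channel. By Lemma 3.2(b), we can remove it by subtracting products $N^e_{ij}N^a_{I/e}$ whose second factors are regular at the point. This does not change the principal parts along the other lines.

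The remainder is $h/\prod\ell_s^{o_s}$, with $h$ regular at the point. Here the $\ell_s$ define the trivial lines, with $o_s=1$, and the lines of the channels, with $o_s$ the inner order. By Lemma 3.2(b), the leading coefficient along the line of a channel has a pole whose order is the outer order. This gives the inequality.

In the last situation, suppose the first channel has both orders $1$. Then the outer order of the second is $1$, which forces $h\neq0$ at the point. Hence the inner order of the second equals the outer order of the first. ∎

**Lemma 4.2.** *If $\gamma$ has a resonance and $\beta'$ has none, then no amplitude has a pole along $k_i+k_j=0$ with $a_i=a_j=1$.*

*Proof.* We may assume case (O). Suppose there is such a pole, and replace $i$ by two waves $(2,x),(2,y)$. By Lemma 3.2(b), the leading coefficient of the new amplitude along the resonance of $\gamma$ has a pole at $x+y+k_j=0$. This locus must lie on a second polar hyperplane. By Lemma 3.2(a), that hyperplane is a resonance of $j$ with one of the two new waves, say $(2,x)$. As $n$ is odd, $G^2_{21}(x,-x-y)=G^1_{22}(x,y)=0$. So the output type is $2$, and $\beta'$ has a resonance. ∎

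**Lemma 4.3.** *At a resonance $(b,x),(c,y)\to(e,x+y)$, and for each type $d$,*

$$\sigma_{ed}(x+y)=\sigma_{bd}(x)+\sigma_{cd}(y).$$

*Under the hypothesis of Lemma 3.2(e), also $\rho_e(x+y,z)=\rho_b(x,z)+\rho_c(y,z)$.*

*Proof.* Exactly two polar lines of $N^e_{bcd}(x,y,z)$ can pass through the intersection of the resonance with $z=0$. Clear these two poles, and evaluate at the intersection along each line, using Lemma 3.2(b) and (c). For the second identity, treat $N^e_{bc22}$ in the same way, using (b) and (e). ∎

**Lemma 4.4.** *If $\gamma'$ has no poles, then $\gamma'=0$. If $\beta'=\gamma'=0$ and $N^2_{211}$ has no pole on a trivial line, then the system is triangular.*

*Proof.* If $I$ contains a wave $i$ of type $1$, then $G^2_I$ has degree $n$ in $k_i$, while $F^2_I$ has smaller degree. So if $G^2_IN^2_I=F^2_I$ and $N^2_I$ is a polynomial, both vanish. This proves the first claim.

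For the second, use induction over sets $I$ containing a wave of type $1$. If $N^2_J$, $F^2_J$ and $H^2_J$ vanish for the smaller such sets, then (3.2) becomes $G^2_IN^2_I=F^2_I$ and $\bar G^2_IN^2_I=H^2_I$. Lemma 3.1 and the hypothesis show that $N^2_I$ is a polynomial. Hence all three vanish for $I$, and $F^2$ does not involve $u$. ∎

### 4.2 Moduli of resonances

An *arrow* from $b$ to $a$ is a resonance $(b,x),(c,y)\to(a,x+y)$, taken up to scaling, with the incoming wave $(b,x)$ distinguished. There are finitely many arrows. The system is *linked* if there are arrows from $1$ to $2$ and from $2$ to $1$. Equivalently, one of $\beta,\gamma$ and one of $\beta',\gamma'$ have resonances.

**Proposition 4.5.** *Resonances of $\alpha,\alpha'$ have $q=\omega^{\pm1}$, and those of $\beta,\beta'$ have $|r|=1$. If the system is linked, there is $\kappa>0$ such that:*

- *$|r-1|=\kappa$ for $\beta'$, and $|r-1|=\kappa^{-1}$ for $\beta$;*
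- *$|q|=1$, $|1+q|=\kappa$ for $\gamma$, and $|q|=1$, $|1+q|=\kappa^{-1}$ for $\gamma'$.*

*Proof.* Let $C=\{1,2\}$ if the system is linked. Otherwise let $C$ be a single type that has an arrow to itself. Fix $\ell(k)=\pm\log|k|$. For constants $c_a$ put $h(a,k)=\ell(k)-c_a$. The *gain* of an arrow within $C$ is $h(a,x+y)-h(b,x)$.

Choose the constants so that the largest gain of an arrow ending at $a$ is the same number $M$ for every $a\in C$. If $C=\{1,2\}$, this is possible because the difference of the two maxima is continuous in $c_1-c_2$ and unbounded in both directions.

Suppose $M>0$. Among arrows $Y\to Z$ of gain $M$, with second incoming wave $B$, choose one maximising $\ell(k_B)-h(Y)$. After rescaling, there is an arrow $X\to Y$ of gain $M$, with second incoming wave $A$. Then $h(Z)-h(X)=2M$, and the configuration $X,A,B\to Z$ has the channel $\{X,A\}$. Lemma 4.1 leaves four possibilities.

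- $\{A,B\}$ is a channel. This gives an arrow $X\to Z$ of gain $2M$.
- $\{X,B\}$ is a channel. This gives arrows $X\to Y'\to Z$, and the type of $Y'$ lies in $C$ by the choice of $C$. Both gains must equal $M$. But $\ell(k_B)-h(X)=\ell(k_B)-h(Y)+M$ exceeds the chosen maximum.
- The trivial line $k_A+k_B=0$ passes through the point. Then $Z=X$, so $2M=0$.
- The trivial line $k_X+k_B=0$ passes through the point. Then $h(B)=h(X)$, and the arrow $B\to Z$ has gain $2M$.

Each is impossible, so $M\le0$. This holds for both signs of $\ell$. Therefore the product of the numbers $|x+y|/|x|$ along any closed path of arrows is $1$.

So this number is $1$ for an arrow from a type to itself. In the linked case it has a constant value $\kappa$ on arrows from $2$ to $1$, and the value $\kappa^{-1}$ on arrows from $1$ to $2$. Applying this to both incoming waves of each resonance gives the proposition. ∎

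## 5 Linearisable systems

For a system (1.1), let $T=B(x,y)/G^1_{22}(x,y)$, where $B(x,y)$ is the symbol of $B$. The system has the solution

$$P=1+\sum_{a_i=1}\frac{E_i}{k_i}+\sum_{i<j,\ a_i=a_j=2}T(k_i,k_j)E_iE_j,\qquad Q=\sum_{a_i=2}E_i .$$

Substituting it in (2.2) gives the amplitudes of (2.3). In particular,

$$\alpha=-\frac1x-\frac1y,\qquad\beta'=-\frac1{2y},\qquad\gamma=(x+y)T+2\delta,\qquad\beta=\alpha'=\gamma'=0, \tag{5.1}$$

$$N^2_{222}=-\tfrac12\big(T(x,y)+T(y,z)+T(z,x)\big), \tag{5.2}$$

$$N^1_{122}=-\frac{(x+y+z)T(y,z)+2\delta}{x}. \tag{5.3}$$

**Lemma 5.1.** *Suppose the amplitudes of a system satisfy (5.1) and (5.2) for some rational $T$, and $\gamma$ has no pole at $x+y=0$. Then $G^1_{22}[l]\,T$ is a polynomial for the system itself and for each of its symmetries.*

*Proof.* Since $G^1_{22}[l]\gamma$ is a polynomial, only a simple pole of $T(y,z)$ at $y+z=0$ is in question. If it is present, $N^2_{222}$ also has a pole there. The right-hand side of (3.2) for $N^2_{222}$ is regular on this line, so $G^2_{222}[l]$ vanishes on it. On the line, $G^2_{222}[l]=\nu_2(y^l+z^l)=G^1_{22}[l]$. ∎

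*Proof of Theorem 2.3.* The system (1.1) has a symmetry with linear part $(\nu_1P_l,\nu_2Q_l)$ exactly when $G^1_{22}[l]T$ is a polynomial. This polynomial is then the symbol of its quadratic term. Formulas (2.3) turn such a symmetry into a symmetry of the Cole–Hopf system. The converse is Lemma 5.1. ∎

**Proposition 5.2.** *Assume the hypotheses of Theorem 2.2, and exclude case (E). If $\gamma$ has a resonance and $\beta',\gamma'$ have none, then (1.2) is a Cole–Hopf system after a rescaling of $u$.*

*Proof.* **Step 1: the weight of $u$.** By Lemma 4.2, $\gamma'$ has no poles and $N^2_{211}$ has no pole on a trivial line. Lemma 4.4 and non-triangularity give $\gamma'=0$ and $\beta'\ne0$. The function $\beta'$ has degree $-w_1<0$, and its only possible pole is a simple one at $y=0$. Hence $w_1=1$, and after rescaling $\beta'=-1/(2y)$.

Thus $\sigma_{21}=-\frac12$, and Lemma 4.3 at a resonance of $\gamma$ gives $\sigma_{11}=-1$. The same lemma now excludes resonances of $\alpha$, $\alpha'$ and $\beta$. With Lemma 4.2 we get $\alpha=-1/x-1/y$. Also $\beta=\sigma_{12}/y$, where $\sigma_{12}$ is a constant.

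**Step 2: the other quadratic amplitudes.** The function $yzN^2_{212}(x,y,z)$ is regular at $y=z=0$. By Lemma 3.2(c), its value there is $-\sigma_{22}(x)$ when computed along $y=0$. Computed along $z=0$, it is $-\frac12(\sigma_{22}(x)+\sigma_{12})$. So $\sigma_{22}=\sigma_{12}$.

Lemma 4.3 at a resonance of $\gamma$ gives $\sigma_{12}=2\sigma_{22}$, so both vanish. Hence $\beta=0$ and $\alpha'=c/(x+y)$ for a constant $c$. Identity (3.3) with $a=2$ shows that $\gamma$ has no pole at $x+y=0$.

Next, $(x+y)zN^2_{221}(x,y,z)$ is regular at $x+y=z=0$. Its value there is $-c$ by Lemma 3.2(c), and $-c/2$ by Lemma 3.2(b). Thus $\alpha'=0$.

**Step 3: the amplitude $N^2_{222}$.** Put

$$\Delta=N^2_{222}+\frac12\sum_{\rm cyclic}\frac{\gamma(y,z)}{y+z}.$$

By Lemma 3.2, $\Delta$ is a polynomial divided by $(x+y)(y+z)(z+x)$. Its residue $R(x,y)$ on $y+z=0$ is therefore a polynomial divided by $x^2-y^2$. Moreover, $\rho_2=R-\frac12\gamma(y,-y)$.

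Let $q$ be a resonance of $\gamma$. Lemma 4.3 gives

$$\rho_1((1+q)x,y)=\rho_2(x,y)+\rho_2(qx,y). \tag{5.4}$$

Waves of different types have no resonances. So, by Lemma 3.2(a), $\rho_1$ can have poles only at $x=0$ and $y=0$. A pole of $R$ at $y=\pm x$ could not cancel in (5.4), because $q\neq-1$. Hence $R$ is a polynomial.

Its degree is $1-2w_2=\deg\gamma$, an integer less than $1$. So $w_2\ge\frac12$, and $R$ is a constant $\delta$, which vanishes unless $w_2=\frac12$. Since $\Delta$ has negative degree, $\Delta=\delta\sum_{\rm cyclic}(y+z)^{-1}$.

We have obtained (5.1) and (5.2) with $T=(\gamma-2\delta)/(x+y)$. By (5.4), $\rho_1=2\rho_2=-\operatorname{Res}_{y+z=0}T(y,z)$, in agreement with (5.3).

**Step 4: comparison.** By Lemma 5.1, $G^1_{22}T$ and $\bar G^1_{22}T$ are polynomials. Together with $\delta$, they define two commuting flows of the form (2.3). Denote the amplitudes and symbols of these flows by tildes.

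We have $N=\tilde N$ for two waves. Suppose this holds for sets smaller than $I$, and put $Z=N^a_I-\tilde N^a_I$. Then

$$G^a_IZ=F^a_I-\tilde F^a_I,\qquad\bar G^a_IZ=H^a_I-\tilde H^a_I .$$

By Lemma 3.1, $Z$ has at most simple poles on trivial lines. For a pair of type $1$, neither amplitude has such a pole, by Lemma 4.2 and the explicit solution above. For a pair of type $2$, the residues agree by Step 3. So $Z$ is a polynomial.

Its degree is negative unless $a=2$ and all waves have type $1$. In that case $\tilde F^2_I=0$, and $Z=0$ by the degree argument in Lemma 4.4. Thus the two systems coincide. The absence of $v_n$ from $F^1$ gives $\delta$ the value in Definition 2.1. ∎

## 6 Classification results

We now prove Theorem 2.2.

### 6.1 Case (E)

Here we use two arithmetic results. Let $\theta\notin\{0,-1,\omega,\omega^2\}$.

- At most one integer $j>1$ satisfies $1+\theta^j=(1+\theta)^j$ (Beukers [2, Theorem 4.1]).
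- At most one integer $j>1$ satisfies $1+\theta^j+(-1-\theta)^j=0$ (Conca, Singh and Soundararajan [6, Theorem 4.1]).

For $\alpha$ and $\alpha'$, the polynomials $G$ and $\bar G$ are multiples of $x^j+y^j-(x+y)^j$, with $j=n$ and $j=m$. The same is true for $\beta$ and $\beta'$ in the variables $(x+y,-y)$. Since $1+\omega^n\neq(1+\omega)^n$ for even $n$, these four amplitudes have no resonances.

For $\gamma$ and $\gamma'$, the polynomials are multiples of $x^j+y^j+(-x-y)^j$. Their resonances therefore lie at $\omega^{\pm1}$. Differentiation shows that such a zero is at most double, and that it is double when $j\equiv1\bmod3$. Proposition 3.3 with $\nu_2=(-1)^{l+1}\nu_1$ gives the last row of Table 1.

### 6.2 Possible resonances in cases (O) and (N)

By Proposition 5.2 and its mirror version, we may assume:

$$\text{if }\gamma\text{ or }\gamma'\text{ has a resonance, then the system is linked.}\tag{$*$}$$

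For even $n$, the amplitudes $\alpha,\alpha'$ have no resonances, by Proposition 4.5 and the inequality $1+\omega^n\neq(1+\omega)^n$.

**Lemma 6.1.** *The following statements and their mirror versions hold.*

*(i) Resonances of $\alpha$ are simple unless $\gamma'$ has a resonance at $-\omega$.*

*(ii) If $\beta'$ has a resonance at $r$, then the poles of $\beta'$ at $1/r$ and of $\gamma$ at $-r$ are at most simple.*

*(iii) If $\gamma$ has a resonance at a root of unity $q$ of order $5$ or $12$, then the poles of $\beta'$ at $-q^{\pm1}$ are at most simple.*

*Proof.* Apply Lemma 4.1 to the configurations

$$\begin{aligned}
&\text{(i)}&&(1,1),(1,\omega),(1,-1)\to1,\\
&\text{(ii)}&&(2,1),(1,r-1),(1,1-r)\to2\quad\text{and}\quad(2,1),(1,r-1),(2,-1)\to1,\\
&\text{(iii)}&&(2,1),(2,q),(2,-1)\to2 .
\end{aligned}$$

In each, the pole in question is the outer pole of the channel $\{1,2\}$. One further pair has zero sum, and at most one trivial line passes through the point. It remains to check that the last pair is not in resonance.

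In (i) its ratio is $-\omega$. In (ii) a resonance would require $|2-r|=1$ or $|2-r|=|1-r|$, which is impossible for $|r|=1$, $r\ne1$. In (iii) it would require $-q\in\{\omega^{\pm1},q^{\pm1}\}$. ∎

Suppose first that $\beta$ and $\beta'$ have no resonances. If $\gamma$ had one at $q$, then by $(*)$ $\gamma'$ would have one at some $q'$. The configuration $(2,1),(2,q),(1,q'(1+q))\to2$ would then have one channel and no trivial line, contrary to Lemma 4.1. So $\gamma$ has no resonances, and by the mirror argument neither has $\gamma'$.

Only simple resonances of $\alpha,\alpha'$ at $\omega^{\pm1}$ remain, and only for odd $n$. Proposition 3.3 gives the first and fourth rows of Table 1.

We may now assume that $\beta'$ has a resonance at $r=e^{i\theta}$. The configuration

$$(2,1),\ (1,r-1),\ (1,r(r-1))\to2 \tag{6.1}$$

has the channel $\{1,2\}$. Lemma 4.1 and Proposition 4.5 leave the possibilities in Table 2.

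| Case | accompanying line or channel | condition | order of $q=-r$ |
|---|---|---|---|
| I | trivial line $k_2+k_3=0$ | $r=-1$ | $1$ |
| II | $\{1,3\}$: inner $\beta'$, outer $\beta'$ | $\lvert r^2-r+1\rvert=1$ | $4$ |
| III | $\{2,3\}$: inner $\alpha$, outer $\beta'$ | $r=\omega^{\pm1}$ | $6$ |
| IV | $\{1,3\}$: inner $\beta$, outer $\gamma'$ | $\lvert r^2-r+1\rvert=\lvert r-1\rvert$ | $5$ |
| V | $\{2,3\}$: inner $\gamma'$, outer $\alpha'$ | $r^2-1=\omega^{\pm1}$ | $12$ |

*Table 2. Possible resonances of $\beta'$.*

To obtain the last column, note that $|r^2-r+1|=|2\cos\theta-1|$. So Case II reads $\cos\theta=0$, and Case IV reads $4\cos^2\theta-2\cos\theta-1=0$. The five cases are mutually exclusive. In Cases I–III, $1/r$ is also a resonance of $\beta'$, since it equals $r$, $r^2-r+1$ and $r^2$ respectively.

The equation $G^2_{21}(1,r-1)=0$ gives

$$\frac{\lambda_2}{\lambda_1}=\frac{(r-1)^n}{r^n-1}=\frac{(2i\sin\frac\theta2)^n}{2i\sin\frac{n\theta}2}. \tag{6.2}$$

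If $n$ is even, Cases I, III and V are absent, because there are no trivial lines and no resonances of $\alpha,\alpha'$. The expression (6.2) is then purely imaginary and odd in $\theta$. Oddness excludes Case II. In Case IV, the resonance $q'$ of $\gamma'$ has $|q'|=1$, so $\lambda_2/\lambda_1=(1+q'^n)/(1+q')^n$ is real, a contradiction. Hence $n$ is odd.

### 6.3 Cases I–III

First, $\beta'$ has no resonances other than $r^{\pm1}$. In a linked system this follows from $|r-1|=\kappa$. Otherwise, $(*)$ excludes Cases IV and V for every resonance of $\beta'$. In Cases I–III, (6.2) gives $|\lambda_2/\lambda_1|=|r-1|^{n-1}$ with $|r-1|^2=4,2,3$, and these values distinguish the three cases.

Next, $\beta$ and $\gamma'$ have no resonances. Suppose $\gamma'$ had one at $q'$, or $\beta$ at $-q'$. The system would be linked, with $\kappa^2\in\{4,2,3\}$, and

$$|q'|=1,\qquad|1+q'|=\kappa^{-1},\qquad\lambda_2(1+q')^n=\lambda_1(1+q'^n).$$

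Since $|\lambda_2/\lambda_1|=\kappa^{n-1}$, we get $|1+q'^n|=|1+q'|$, that is, $q'^n=q'^{\pm1}$. Then $q'$ is a root of unity, and $\kappa^{-2}=2+q'+1/q'$ is an algebraic integer. This is false.

By $(*)$ and Proposition 4.5, $\gamma$ can have resonances only at $q^{\pm1}$. Lemma 6.1 now shows that all resonances are simple, except possibly those of $\alpha'$ in Case III.

For that exception, use the configuration $(2,1),(1,r-1),(2,1)\to2$. If $\alpha'$ has a resonance, the channels are $\{1,2\}$ and $\{2,3\}$, each with inner order $1$ and outer amplitude $\alpha'$. There is no trivial line, so the resonance of $\alpha'$ is simple.

For odd $l$, the resonances of $\beta'$ and $\gamma$ impose the single condition

$$\nu_2(1+q^l)=\nu_1(1+q)^l. \tag{6.3}$$

Those of $\alpha,\alpha'$ are zeros of $G[l]$ for all $l$ coprime to $6$. Proposition 3.3 gives the second row of Table 1, with $q$ of order $1$, $4$ or $6$. At $l=5$ the ratio $\nu_2/\nu_1$ is $16$, $-4$ or $-9$.

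### 6.4 Cases IV and V

Here $\gamma'$ has a resonance, so the system is linked and $\kappa=|1+q|$. Put $q'=q^2$ in Case IV and $q'=q^5$ in Case V. Then

$$(1+q)(1+q')=-q^4\ \text{ in Case IV},\qquad(1+q)(1+q')=q^3\ \text{ in Case V}. \tag{6.4}$$

So $|1+q'|=\kappa^{-1}$. By Proposition 4.5, the resonances of $\beta',\gamma,\beta,\gamma'$ can lie only at $-q^{\pm1}$, $q^{\pm1}$, $-q'^{\pm1}$, $q'^{\pm1}$ respectively.

The amplitude $\gamma$ has a resonance. Indeed, $\beta$ or $\gamma$ has one. If $\beta$ does, the mirror version of Table 2 puts it in Case IV or V, and this produces a resonance of $\gamma$.

Lemma 6.1(iii) and its mirror version show that the resonances of $\beta'$ and $\beta$ are simple. Those of $\gamma$ are simple by (ii), and those of $\alpha,\alpha'$ by (i). The configuration (6.1) has exactly two channels and no trivial line, so the last part of Lemma 4.1 shows that those of $\gamma'$ are simple too.

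In Case IV, $\alpha'$ has no resonance. Otherwise the configuration $(2,1),(1,r-1),(2,\omega r)\to2$ would have the channel $\{1,2\}$. The ratios $k_3/k_1$ and $k_3/k_2$ lie outside the field $\mathbb Q(q)$, and $k_3/k_1\neq\omega^{\pm1}$. So there would be no other channel and no trivial line. By the mirror argument, $\alpha$ has no resonance either.

For odd $l$, the resonances of $\beta,\gamma'$ impose the condition $\nu_1(1+q'^l)=\nu_2(1+q')^l$. It is compatible with (6.3) when

$$(1+q)^l(1+q')^l=(1+q^l)(1+q'^l).$$

Applying (6.4) to $q$ and to $q^l$ proves this for $l$ coprime to $10$ in Case IV, and for $l$ coprime to $6$ in Case V. Proposition 3.3 gives the third row of Table 1 and the rest of the second. At the lowest order, $|\nu_2/\nu_1|$ equals $\kappa^4$ and $\kappa^6$ respectively, and $\kappa\ne1$.

This completes the proof of Theorem 2.2. ∎

## 7 Discussion and Remarks

**The spectral classes.** For odd $n$, Section 6 shows that outside the Cole–Hopf family all resonances are simple, and each quadratic amplitude has at most one pair of them. In the numbering of [9, Table 2], such systems lie in Cases 1, 4, 10, 11, 13 or 14. The other eighteen classes add only Cole–Hopf systems. This settles the two statements left for verification in the last section of [9], for non-triangular systems with distinct nonzero eigenvalues.

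The low-order symmetry in (A) has the same amplitudes as the system, so it is also non-triangular. The classification at all odd orders is thus reduced to orders $3$ and $5$, for which lists are given in [9]. We have neither used nor rechecked those lists.

**Case (B) is needed.** Let $n\ge4$, $q=e^{2\pi i/(n-1)}$, $\lambda_1=1$, $\lambda_2=(1+q)^{n-1}$ and

$$T=(x-qy)^{-2}(qx-y)^{-2}.$$

The polynomial $G^1_{22}[l]$ can have a double zero at $q$ exactly when $q^{l-1}=1$. By Theorem 2.3, the corresponding Cole–Hopf system has symmetries precisely in the orders $l\equiv1\bmod(n-1)$. It is non-triangular by (5.1).

The two theorems also describe how one symmetry can fail to imply integrability in our class. This happens exactly for Cole–Hopf images of non-integrable Bakirov systems with a symmetry, such as the example in [1, 3].

**Order 4 is needed.** The system $P_t=P_4+D^2(Q_1^2)$, $Q_t=-Q_4$ has

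$$T=-\frac{xy(x+y)^2}{(x^2+xy+y^2)^2}.$$

It has symmetries in all orders $l\equiv1\bmod3$. The cyclic sum of $T$ vanishes on $x+y+z=0$, so $PQ$ is a conserved density of all these flows. Put $S_x=PQ$, $u=PS^{-2/3}$ and $v=QS^{-1/3}$. Then $S_x/S=uv$, and we obtain a non-triangular polynomial hierarchy of weights $(\frac23,\frac13)$.

It has $\beta=\beta'=0$, so it is not a Cole–Hopf hierarchy. The double poles of $\gamma=T$ exclude symmetries of orders $2$, $3$ and $5$.

**What remains open.** The theorem does not cover triangular systems, equal or zero eigenvalues, nonpositive weights, or systems whose symmetries are all degenerate. For even orders it reduces the problem to orders $2$ and $4$. We do not give an explicit list at order $4$ for the small weights not covered by [13].

## Appendix. Common factors of the dispersion polynomials

*Proof of Lemma 3.1.* For $|I|\ge4$ the statement follows from Beukers' irreducibility lemma, quoted in [9, Appendix A]. The argument is short. At a singular point of $G^a_I=0$ we have $\lambda_{a_i}k_i^{n-1}=\lambda_ak_I^{n-1}$ for all $i$, so there are finitely many such points. A hypersurface in $\mathbb P^s$, $s\ge3$, with finitely many singular points is irreducible. Thus $G^a_I$ and $\bar G^a_I$ are irreducible of different degrees.

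Let $|I|=3$ and $k_4=-k_I$. On the plane $\sum_{i=1}^4k_i=0$ we have

$$G=\sum c_ik_i^n,\qquad\bar G=\sum d_ik_i^m,$$

with all coefficients nonzero. Let $C$ be an irreducible common component. It is not the line $k_1=0$, so it meets that line in a point.

Suppose $k_2k_3k_4\ne0$ at this point. Parametrise a branch of $C$ by $k_4=1$ and $k_i=k_i^0(1+\varepsilon_i(s))$ for $i=2,3$. Write $(\varepsilon_2,\varepsilon_3)=(\eta_2,\eta_3)s^e+\cdots$ with $\eta\neq0$. Then $k_1=O(s^e)$.

Let $C_i$ and $D_i$ be the values of $c_ik_i^n$ and $d_ik_i^m$ at the point, so that $C_2+C_3+C_4=0$. Since $n,m\ge3$,

$$\sum_{i=2,3}C_i\Big(\varepsilon_i+\frac{n-1}2\varepsilon_i^2\Big)=O(s^{3e}),\qquad\sum_{i=2,3}D_i\Big(\varepsilon_i+\frac{m-1}2\varepsilon_i^2\Big)=O(s^{3e}).$$

The terms of order $s^e$ show that $\eta$ is proportional to $(C_3,-C_2)$, and that $(D_2,D_3)$ is proportional to $(C_2,C_3)$. Rescale $\bar G$ to make the last two vectors equal, and subtract. As $n\ne m$, we get $C_2\eta_2^2+C_3\eta_3^2=0$. This says that $C_2C_3C_4=0$, a contradiction.

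So, after relabelling, $C$ passes through the point $k_1=k_2=0$, $k_3=-k_4=1$. Consequently

$$c_3+(-1)^nc_4=d_3+(-1)^md_4=0 .$$

Put $z=k_1+k_2$ and normalise $k_3=1$. Near the point,

$$G=z\cdot\text{unit}+(c_1+(-1)^nc_2)k_1^n,\qquad\bar G=z\cdot\text{unit}+(d_1+(-1)^md_2)k_1^m .$$

Both curves are smooth there, so both coincide locally with $C$. Since $n\neq m$, the two constants in parentheses vanish. Hence $C$ is the line $z=0$, and it is a simple component.

The four linear relations say that the output is paired with a wave of type $a$, and that the other two waves have conjugate types. So the line is trivial. Conversely, both polynomials vanish on every trivial line. ∎
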